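\documentclass[onecolumn,prc]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{System size dependence of temperature and multiplicity fluctuations
for an arbitrary stable equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate the relation $q-1=(1-N_P/A)/(aN_P)$, proposed by Wilk and
W{\l}odarczyk for the temperature fluctuations of a hadronizing source made of
$N_P$ out of $A$ nucleons. We derive it from energy conservation, with an
explicit error bound and without Lindhard's uncertainty relation, a Gaussian
approximation or a thermodynamic limit. For identical nucleons with any concave
entropy, the relative variance of the inverse temperature equals this expression
times $1+\epsilon$. The correction $\epsilon$ is nonnegative, does not increase
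with $N_P$, and is at most $30/(N_P-2)$ for $A\ge12$ and $N_P\ge3$, whatever the
equation of state and the energy. For lead and $N_P\ge50$ it is below $0.111$.
When the source and its surroundings consist of different matter, we prove that
all moments of the inverse temperature are monotonic in the two heat capacities.
This gives sharp bounds on the factorial moments of the multiplicity generated by
these fluctuations.
\end{abstract}

\maketitle

\section{\label{sec:I}Introduction}

The scaled variance of the multiplicity, $\Var(N)/\av N$, measured in nuclear
collisions grows from central to peripheral events \cite{NA49}. Wilk and
W{\l}odarczyk \cite{WW09} traced this growth to fluctuations of the temperature
$T$ of the hadronizing source. These are measured by the parameter $q$ of Tsallis
statistics \cite{WW00},
\begin{equation}
q-1=\frac{\Var(\beta)}{\av\beta^2},\qquad \beta=\frac1T. \label{eq:q}
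\end{equation}
For $N_P$ participants in a nucleus of mass number $A$ they proposed
\begin{equation}
q-1=\frac{1-f}{aN_P},\qquad f=\frac{N_P}{A}, \label{eq:WW}
\end{equation}
where $C_V=aN_P$ is the heat capacity. This formula describes the NA49 data with
$a=0.98$ and accounts for their scaling in $f$. It rests, however, on two
assumptions about the energy $U$ of the source. One is Lindhard's relation
\cite{Lin}, $\Var(U)+C_V^2\Var(T)=C_V\av T^2$, which has no general proof
\cite{UvL}. The other is the interpolation $\Var(U)=fC_V\av T^2$.

The subject has since developed in several directions. Lindhard's relation was
extended to fluctuating multiplicity, in a linear approximation containing a free
correlation coefficient \cite{WW11}. The index of the one-particle spectrum was
expressed through the heat capacity and the temperature variance by a second
order expansion \cite{Biro}. Finite baths were treated for small fluctuations and
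in solvable models, above all those with constant heat capacity
\cite{Davis,Suyari}. The factor $1-f$ is familiar from the theory of ensemble
corrections \cite{LPV}. Its most general form is the subensemble acceptance
method \cite{SAM}, whose latest version \cite{SAM3} covers energy conservation
and includes the first finite-size correction. That method is a saddle-point
expansion which, as noted in \cite{SAM3}, is not controlled for small systems.

However, we know of no result that gives the sign of the error of
Eq.~(\ref{eq:WW}), or bounds it, at a given $N_P$ and for an unknown equation of
state. This matters because the largest effect is seen in peripheral collisions,
where the source is small.

In this paper we shall obtain such a result from thermodynamic stability, i.e.,
from concavity of the entropy. The model is defined in Section~\ref{sec:II}. In
Section~\ref{sec:IIIA} we show that Eq.~(\ref{eq:WW}) is an exact lower bound,
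approached monotonically, and in Section~\ref{sec:IIIB} we bound the difference.
Section~\ref{sec:IIIC} treats a source and surroundings made of different matter,
and Section~\ref{sec:IIID} gives the consequences for multiplicities.
Section~\ref{sec:IV} is a summary. Three inequalities used in the text are proved
in Appendices \ref{app:A}--\ref{app:C}.

\section{\label{sec:II}Temperature of a finite source}

Consider $A\ge6$ identical subsystems, which we call nucleons, sharing a fixed
energy $E$. Each has a density of states $\Omega(u)$, which vanishes for $u\le0$.
We assume only that for $u>0$ {\it the entropy $\ln\Omega(u)$ is finite,
nondecreasing and concave}. It need not be smooth, and linear pieces (latent
heat) are allowed. The energies have the microcanonical distribution
\begin{equation}
P(u_1,\dots,u_A)=\frac{1}{\Omega_A(E)}\,
\delta\Big(E-\sum_i u_i\Big)\prod_i\Omega(u_i), \label{eq:mce}
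\end{equation}
where $\Omega_n$ is the $n$-fold convolution of $\Omega$. Convolution preserves
log-concavity \cite{Prekopa}. For $n\ge2$ the function $\Omega_n$ is absolutely
continuous on $[0,E]$ and $\Omega_n(0)=0$.

The source consists of the first $m=N_P$ nucleons, and the remaining ones form
its heat bath. Its energy and inverse temperature are
\begin{equation}
U_m=\sum_{i=1}^m u_i,\qquad \beta_m=\frac{\Omega_m'(U_m)}{\Omega_m(U_m)},
\end{equation}
and $q$ is defined by Eq.~(\ref{eq:q}) with $\beta=\beta_m$.

We need three identities. For $2\le m<n\le A$, differentiation of
$\Omega_n=\Omega_m*\Omega_{n-m}$ gives the conditional average
\begin{equation}
\av{\beta_m\,|\,U_n}=\beta_n. \label{eq:mart}
\end{equation}
In particular $\av{\beta_m}=\bar\beta\equiv\Omega_A'(E)/\Omega_A(E)$ for all such
$m$.

Next, let $\sigma^2=\Var(u_1)$. Since the sum of the $u_i$ is fixed,
$\Cov(u_1,u_2)=-\sigma^2/(A-1)$. Therefore
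\begin{equation}
\Var(U_m)=(1-f)\,\frac{am}{\bar\beta^2},\qquad
a\equiv\frac{A}{A-1}\,\bar\beta^2\sigma^2. \label{eq:varU}
\end{equation}
The constant $a$ is the heat capacity per nucleon as measured by energy
fluctuations. It does not depend on $m$.

Finally, by symmetry $\av{U_m}=fE$ at every $E$, i.e.,
$[(U\Omega_m)*\Omega_{A-m}](E)=fE\,\Omega_A(E)$. Differentiating in $E$ gives
$1+\av{U_m\beta_m}=f+fE\bar\beta$, so that
\begin{equation}
\Cov(U_m,\beta_m)=-(1-f). \label{eq:cov}
\end{equation}

\section{\label{sec:III}Fluctuations at finite system size}

\subsection{\label{sec:IIIA}The participant dependence of $q$}

For $3\le N_P<A$ let us define $\epsilon_{N_P}$ by
\begin{equation}
q-1=\frac{1-f}{aN_P}\,\big(1+\epsilon_{N_P}\big). \label{eq:main}
\end{equation}
Our main result is that, for every $\Omega$ of Section~\ref{sec:II} and every
$E>0$,
\begin{equation}
\epsilon_3\ge\epsilon_4\ge\dots\ge\epsilon_{A-1}\ge0, \label{eq:mono}
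\end{equation}
and
\begin{equation}
\epsilon_m\le B(m)\equiv\frac{2A^2}{(m-2)(A-1)(A-m)}\sqrt{\frac{3A}{A-m-2}}
\qquad(3\le m\le A-3). \label{eq:B}
\end{equation}
Together they imply
\begin{equation}
0\le\epsilon_{N_P}\le\frac{30}{N_P-2}\qquad(A\ge12,\ \ 3\le N_P<A).
\label{eq:uniform}
\end{equation}
We prove Eq.~(\ref{eq:mono}) here and the upper bounds in
Section~\ref{sec:IIIB}.

By Eq.~(\ref{eq:varU}), the definition (\ref{eq:main}) is equivalent to
\begin{equation}
\Var(U_m)\,\Var(\beta_m)=(1-f)^2(1+\epsilon_m). \label{eq:TUR}
\end{equation}
Eq.~(\ref{eq:cov}) and the Cauchy-Schwarz inequality then give $\epsilon_m\ge0$.
This is the finite-bath form of Mandelbrot's argument \cite{Mandelbrot}.

Monotonicity requires stability. We show in Appendix~\ref{app:A} that for $m<n<A$
and any square integrable function $h$,
\begin{equation}
\Var\big(\av{h(U_m)\,|\,U_n}\big)\le\frac{m(A-n)}{n(A-m)}\,\Var\big(h(U_m)\big).
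\label{eq:contr}
\end{equation}
Taking $h=\beta_m$ and using Eq.~(\ref{eq:mart}) we get
$n\Var(\beta_n)/(A-n)\le m\Var(\beta_m)/(A-m)$. This is
$\epsilon_n\le\epsilon_m$.

Notice that Eq.~(\ref{eq:varU}) contains $1-f$ where \cite{WW09} assumed $f$. In
the present setting the energy and the temperature of the source are not
complementary: both stop fluctuating as $f\to1$. Eq.~(\ref{eq:TUR}), with the
two-sided bounds on $\epsilon_m$, takes the place of Lindhard's relation.

\subsection{\label{sec:IIIB}Size of the correction}

We shall compare the finite bath with an infinite one. Let
$p_1(u)\propto\Omega(u)e^{-\beta_0u}$ be the canonical density with mean
$\mu=E/A$. Such a $\beta_0$ exists. Indeed, if $\beta_*$ is the limiting slope of
$\ln\Omega$, then $\Omega(u)e^{-\beta_*u}$ is nondecreasing, so the mean runs from
$\infty$ to $0$ as $\beta_0$ runs from $\beta_*$ to $\infty$. Let $v^2$ be the
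variance of $p_1$ and $p_n\propto\Omega_ne^{-\beta_0U}$ its $n$-fold convolution.
In Appendix~\ref{app:B} we show that
\begin{equation}
I_n\equiv\int\frac{(p_n')^2}{p_n}\,dU\le\frac{1}{(n-2)v^2}\qquad(n\ge3).
\label{eq:fisher}
\end{equation}
The derivation of Eq.~(\ref{eq:B}) now has three steps.

$(i)$ Because $p_m'/p_m=\beta_m-\beta_0$, an integration by parts gives
\begin{equation}
\int p_m\Big[\beta_m-\beta_0+\frac{U-m\mu}{mv^2}\Big]^2dU
=I_m-\frac1{mv^2}\le\frac{2}{m(m-2)v^2}. \label{eq:res}
\end{equation}
In the ensemble (\ref{eq:mce}), the smallest mean square distance between
$\beta_m$ and a linear function of $U_m$ is
\begin{equation}
\Var(\beta_m)-\frac{\Cov(U_m,\beta_m)^2}{\Var(U_m)}
=\epsilon_m\,\frac{(1-f)\bar\beta^2}{am}. \label{eq:res2}
\end{equation}
The density of $U_m$ in this ensemble is $p_m(U)\,p_{A-m}(E-U)/p_A(E)$. It is at
most $R\,p_m(U)$, where $R=\max p_{A-m}/p_A(E)$. Hence the quantity
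(\ref{eq:res2}) is at most $R$ times the integral (\ref{eq:res}), i.e.,
\begin{equation}
\epsilon_m\le\frac{2R}{(m-2)(1-f)}\,\frac{A}{A-1}\,\frac{\sigma^2}{v^2}.
\label{eq:step}
\end{equation}

$(ii)$ We have $\sigma^2\le v^2$. To see this, write the microcanonical density
of $u_1$ as $p_1r$, with $r(u)=p_{A-1}(E-u)/p_A(E)$. Since $r$ is log-concave,
$r\ge1$ inside some interval $(x_1,x_2)$ and $r\le1$ outside it. The densities
$p_1r$ and $p_1$ have the same mean, so
$\sigma^2-v^2=\int(u-x_1)(u-x_2)(r-1)p_1\,du\le0$.

$(iii)$ For $n\ge3$ we have
$2\max p_n\le\int|p_n'|\le\sqrt{I_n}\le1/(v\sqrt{n-2})$. On the other hand, for
any log-concave density on the line, the value at the mean times the standard
deviation is at least $1/\sqrt{12}$ \cite{Fradelizi}. Thus
$p_A(E)\ge1/(v\sqrt{12A})$ and $R\le\sqrt{3A/(A-m-2)}$. Inserting $(ii)$ and
$(iii)$ in Eq.~(\ref{eq:step}) gives Eq.~(\ref{eq:B}).

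To obtain Eq.~(\ref{eq:uniform}), put $M=\lfloor A/2\rfloor$. For $m\le M$ use the
fact that $(m-2)B(m)$ increases with $m$. For $m>M$ use
$\epsilon_m\le\epsilon_M$. In both cases $(m-2)\epsilon_m\le(A-3)B(M)$. For even
and odd $A$ the right-hand side equals, respectively,
\begin{equation}
8\,\frac{A-3}{A-4}\,\frac{A}{A-1}\sqrt{\frac{6A}{A-4}},\qquad
8\,\frac{A-3}{A-5}\,\frac{A^2}{A^2-1}\sqrt{\frac{6A}{A-3}}.
\end{equation}
Every factor decreases with $A$. The values at $A=12$ and $A=13$ are below $29.5$
and $28.1$, which completes the proof.

For a given nucleus it is better to use Eqs.~(\ref{eq:mono}) and (\ref{eq:B})
directly. For $A=207$ they give
\begin{equation}
\epsilon_{N_P}<0.472\ \ (N_P\ge10),\qquad
\epsilon_{N_P}<0.185\ \ (N_P\ge25),\qquad
\epsilon_{N_P}<0.111\ \ (N_P\ge50). \label{eq:Pb}
\end{equation}

The solvable case $\Omega=u^{\alpha-1}$ shows how far these bounds could be
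improved. Here $U_m/E$ has a beta distribution and $\beta_m=(\alpha m-1)/U_m$, so
\begin{equation}
a=\frac{(\alpha A-1)^2}{A(\alpha A+1)},\qquad
1+\epsilon_m=\frac{\alpha m}{\alpha m-2}\,\frac{\alpha A-1}{\alpha A+1}.
\label{eq:ideal}
\end{equation}
For $\alpha=1$ and $A\to\infty$ one has $\epsilon_m\to2/(m-2)$. The order $1/N_P$
in Eq.~(\ref{eq:uniform}) is therefore optimal, and $N_P\ge3$ is necessary.
Concavity cannot be dropped either. For $\alpha<1$ it fails, and $q$ is infinite
whenever $1<\alpha m\le2$, which can happen for arbitrarily large $m$.

\subsection{\label{sec:IIIC}Source and surroundings made of different matter}

Participants and spectators need not have the same equation of state. Let
therefore the source and the bath have unrelated densities of states $\Omega_s$
and $\Omega_b$, both vanishing at zero energy. The energy of the source then has
the density
\begin{equation}
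p(U)\propto\Omega_s(U)\,\Omega_b(E-U). \label{eq:two}
\end{equation}
In this subsection we assume that both entropies are three times continuously
differentiable, with negative second derivative, and that both temperatures run
from $0$ to $\infty$. Denote the heat capacities by $C_s(T)$ and $C_b(T)$, and
the inverse temperature of the source by $\beta_s$.

Take a second such pair, marked by tildes, with its total energy chosen so that
$\langle\tilde\beta_s\rangle=\av{\beta_s}$. We prove in Appendix~\ref{app:C} that
if
\begin{equation}
C_s(T)\ge\tilde C_s(T)\quad\text{and}\quad C_b(T)\le\tilde C_b(T)
\quad\text{for all }T, \label{eq:hyp}
\end{equation}
then
\begin{equation}
\av{H(\beta_s)}\le\langle H(\tilde\beta_s)\rangle
\quad\text{for every convex function }H. \label{eq:cx}
\end{equation}
In particular $q\le\tilde q$, and the same ordering holds for all the normalized
moments $F_n=\av{\beta_s^n}/\av{\beta_s}^n$. No assumption is made about the size
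of either system.

Two consequences follow. First, let $C_s=N_Pc_1(T)$ and $C_b=(A-N_P)c_2(T)$, with
any two specific heats $c_1$ and $c_2$. Then, at fixed $\av{\beta_s}$, neither $q$
nor any $F_n$ can increase with $N_P$.

Second, take for comparison $\tilde\Omega_s=U^c$ and $\tilde\Omega_b=U^b$, with
$c,b>0$. These have constant heat capacities $c$ and $b$, and the whole system
has heat capacity $c+b+1$. The beta integral gives
$\langle\tilde\beta_s^n\rangle=(c/\tilde E)^n\prod_{j=0}^{n-1}(c+b+1-j)/(c-j)$ for
$n<c+1$, so any value of the mean can be matched. Hence, if $C_s(T)\ge c>1$ and
$C_b(T)\le b$ at all temperatures,
\begin{equation}
q-1\le\frac{1-f_c}{c-1},\qquad
F_n\le\prod_{j=1}^{n-1}\Big[1+\frac{j(1-f_c)}{c-j}\Big],\qquad
f_c=\frac{c}{c+b+1}. \label{eq:sharp}
\end{equation}
If instead $C_s(T)\le c$ and $C_b(T)\ge b$, both inequalities are reversed. The
bounds are sharp, since constant heat capacities attain them. The form of
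Eq.~(\ref{eq:WW}) thus reappears, with $f$ replaced by the share of the total
heat capacity that belongs to the source.

\subsection{\label{sec:IIID}Consequences for multiplicity fluctuations}

We adopt the emission mechanism used in \cite{WW09}. At a given temperature the
multiplicity is Poissonian, and its mean $\bar N$ is a fixed accessible energy
divided by $T$. Thus $\bar N=n_0N_P\,\beta/\av\beta$, with $n_0$ the mean accepted
multiplicity per participant. It follows that
\begin{equation}
\frac{\av{N(N-1)\cdots(N-n+1)}}{\av N^n}=\frac{\av{\beta^n}}{\av\beta^n}.
\end{equation}
The results of Section~\ref{sec:IIIC} for $F_n$ therefore hold for the normalized
factorial moments of $P(N)$. We do not need to assume that $P(N)$ is negative
binomial.

For the variance we may also allow $\Var(N|\beta)=\omega_0\bar N$, with a constant
$\omega_0$. For identical nucleons Eq.~(\ref{eq:main}) then gives
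\begin{equation}
\frac{\Var(N)}{\av N}=\omega_0+\frac{n_0}{a}\Big(1-\frac{N_P}{A}\Big)
\big(1+\epsilon_{N_P}\big). \label{eq:omega}
\end{equation}
With $\epsilon=0$ this is the scaling law of \cite{WW09}, which is now seen to be
an exact lower bound. At fixed $A$ and $E$ the scaled variance decreases with
$N_P$ for every stable equation of state. More strongly, the ratio
\begin{equation}
W(N_P)=\frac{\Var(N)/\av N-\omega_0}{1-N_P/A} \label{eq:W}
\end{equation}
cannot increase with $N_P$. For lead it is constant to within $11.1\%$ over the
whole range $50\le N_P<A$. Neither statement involves the parameters of the
equation of state, so a violation could not be repaired by changing them.

An extra rise at small $N_P$ was connected in \cite{WW09} with a flow of energy
to the spectators. Eq.~(\ref{eq:mono}) shows that a correction of this sign is
present already in equilibrium. It need not be small. For $\alpha=1$ and $A=207$,
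Eq.~(\ref{eq:ideal}) gives $a=0.986$, close to the value fitted in \cite{WW09},
and $\epsilon_{10}=0.24$.

The monotonicity of $W$ does not depend on the rule $\bar N\propto\beta$. Let
$\nu(u)\ge0$ be any square integrable yield of one nucleon, and take
$\bar N=m\av{\nu(u_1)|U_m}$. Once $U_m$ is given, $u_1$ is independent of the
energies outside the source. Therefore $\bar N/m$ obeys the analog of
Eq.~(\ref{eq:mart}), and Eq.~(\ref{eq:contr}) again shows that $W$ cannot
increase.

\section{\label{sec:IV}Summary}

We have studied the temperature fluctuations of a finite source sharing a fixed
energy with finite surroundings. For identical nucleons with any concave entropy,
the formula $q-1=(1-f)/(aN_P)$ is an exact lower bound. Its relative error does
not increase with $N_P$ and is $O(1/N_P)$, with an explicit constant independent
of the equation of state, the energy and the size of the bath. For different kinds
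of matter, all moments of the inverse temperature are ordered by the heat
capacities. Within the emission mechanism of \cite{WW09}, these results bound the
scaled variance and the factorial moments of the multiplicity.

We end with the limitations of this analysis. Firstly, it assumes equilibrium,
additive energies and a fixed number of participants. It says nothing about
whether participants and spectators actually equilibrate, and it does not cover
the steady energy flow behind the effective temperature of \cite{WW09}. Secondly,
the step from temperature to multiplicity is a model. If $\bar N$ is taken
proportional to the fluctuating product $U\beta$, the two fluctuations cancel for
constant heat capacity (cf.~\cite{WW11}), and Eq.~(\ref{eq:omega}) does not
apply. Thirdly, our $q$ is defined by Eq.~(\ref{eq:q}) and need not equal the
index fitted to one-particle spectra \cite{Biro}. Finally, the constant $30$ in
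Eq.~(\ref{eq:uniform}) is not optimal. Eq.~(\ref{eq:ideal}) suggests the value
$2$, which we have not proved. No new fit to data has been made.

\appendix

\section{\label{app:A}Contraction of the variance}

We prove Eq.~(\ref{eq:contr}). For independent variables the corresponding factor
is $m/n$ \cite{DKS}. It yields, as observed in \cite{Courtade}, the monotonicity
of Fisher information of Ref.~\cite{ABBN}, of which Eq.~(\ref{eq:mono}) is a
microcanonical counterpart. At fixed total energy we combine stochastic
monotonicity \cite{Efron} with the linearity of conditional means. The same
combination was used for the spectral gap of interface models in \cite{CLL}.

Let $(Ph)(V)=\av{h(U_m)|U_n=V}$. Given $U_n=V$, the density of $U_m$ is
proportional to $\Omega_m(x)\Omega_{n-m}(V-x)$. For $V'>V$ the ratio
$\Omega_{n-m}(V'-x)/\Omega_{n-m}(V-x)$ is nondecreasing in $x$, by log-concavity.
The two conditional distributions can therefore be realized by variables
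$x'\ge x$. By symmetry $\av{x'-x}=(m/n)(V'-V)$. Hence, for the Lipschitz constants
on $(0,E)$,
\begin{equation}
\Lip(Ph)\le\frac mn\,\Lip(h).
\end{equation}
The adjoint of $P$ is $(P^*g)(U)=\av{g(U_n)|U_m=U}$. Given $U_m=U$, the last
$A-m$ nucleons share the energy $E-U$, and $E-U_n$ is the energy of $A-n$ of
them. The same argument gives
\begin{equation}
\Lip(P^*g)\le\frac{A-n}{A-m}\,\Lip(g).
\end{equation}

Thus the positive self-adjoint operator $G=P^*P$ multiplies Lipschitz constants
by at most $\lambda=m(A-n)/[n(A-m)]$. Let $h$ be Lipschitz, with zero mean and
unit variance. Then $G^jh$ has zero mean, so $|G^jh|\le E\lambda^j\Lip(h)$.
Jensen's inequality for the spectral measure of $G$ gives
\begin{equation}
\av{h\,Gh}^j\le\av{h\,G^jh}\le E\lambda^j\Lip(h).
\end{equation}
Letting $j\to\infty$ we obtain $\Var(Ph)=\av{h\,Gh}\le\lambda$. Lipschitz
functions are dense among square integrable ones, so Eq.~(\ref{eq:contr})
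follows.

\section{\label{app:B}Temperature fluctuations in an infinite bath}

We prove Eq.~(\ref{eq:fisher}). The quantity $I_n$ is the Fisher information of a
sum of independent variables. Its approach to the Gaussian value with relative
error $O(1/n)$ is known \cite{JB,BCG}, but we need the explicit constant. Averages
in this Appendix refer to independent variables.

Shift and rescale $p_1$ to a density $p=e^{-V}$ with zero mean and unit variance.
We may assume that $V$ is smooth on the whole line and that
$0<\delta_1\le V''\le\delta_2$. Indeed, convolving with a narrow Gaussian,
multiplying by a wide one and standardizing again produces such densities
converging to $p$. Fisher information is lower semicontinuous under weak
convergence \cite{BCG}, so the bound passes to the limit.

\subsection{The Stein kernel}

Define the Stein kernel $t(x)$ (see, e.g., \cite{Saumard}) by
\begin{equation}
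t(x)p(x)=K(x)\equiv\int_x^\infty y\,p(y)\,dy.
\end{equation}
Then $\av{xF}=\av{tF'}$, $\av t=1$ and $t'=tV'-x$. The functions $K$ and $p$ are
the covariances of the step function $\theta(y-x)$ with $y$ and with $V'(y)$,
respectively. It follows that $1/\delta_2\le t\le1/\delta_1$. Thus $t'$ grows at
most linearly, and all integrations by parts below are legitimate.

Differentiating $t'p=KV'-xp$ gives
\begin{equation}
(t'p)'=KV''-p\ge-p. \label{eq:key}
\end{equation}
Multiplying by $\psi(t)$ and integrating, we find
\begin{equation}
\av{t'^2\,\psi'(t)}\le\av{\psi(t)}\qquad\text{for smooth }\psi\ge0.
\label{eq:psi}
\end{equation}
Integrating Eq.~(\ref{eq:key}) from $x$ to infinity gives
$t'p\le\int_x^\infty p$. Where $V'>0$, convexity of $V$ bounds this integral by
$p/V'$. Hence
\begin{equation}
t'V'\le1\qquad\text{wherever }V'>0. \label{eq:tV}
\end{equation}

Now put $h(x)=K(x)^{-1}\int_x^\infty(t-1)p\,dy$, which solves $th'-xh=1-t$. We
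claim that $|h|\le1$. Since $K(x)\ge x\int_x^\infty p$ and $t$ is bounded, $h$
tends to zero at $+\infty$, and likewise at $-\infty$. Suppose that its maximum
exceeds $1$. At that point the differential equation and its derivative give
$xh=t-1$ and $t'=h-th''\ge h$. Therefore
\begin{equation}
tV'=t'+x\ge h+\frac{t-1}{h}>\frac th .
\end{equation}
So $V'>1/h>0$ and $t'V'>1$, in contradiction with Eq.~(\ref{eq:tV}). The
reflection $x\to-x$ gives $h\ge-1$.

Let $L(s)=\av{e^{-st}}$ for $s>0$. Integration by parts and $|h|\le1$ give
\begin{equation}
L+L'=\av{(1-t)e^{-st}}=s\av{h\,t\,t'e^{-st}}
\le\frac s2\av{t\,(1+t'^2)\,e^{-st}}.
\end{equation}
By Eq.~(\ref{eq:psi}) with $\psi(t)=\int_0^tue^{-su}du$, we have
$\av{t\,t'^2e^{-st}}\le(1-L+sL')/s^2$. Substituting and rearranging, we obtain
$[s(s+1)L]'\le1$. Hence
\begin{equation}
L(s)\le\frac1{1+s}. \label{eq:L}
\end{equation}

\subsection{The sum of $n$ variables}

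We represent the logarithmic derivative of $p_n$ as a conditional average, in the
spirit of the variational formula of \cite{ABBN}. Put
\begin{equation}
S=\sum_ix_i,\qquad t_i=t(x_i),\qquad \Theta=\sum_it_i,\qquad
D=\sum_it_i\frac{\partial}{\partial x_i}.
\end{equation}
Then $\av{SF}=\av{DF}$ and $DS=\Theta$. The choice $F=\varphi(S)/\Theta$ gives
\begin{equation}
\av{\varphi'(S)}=\av{\varphi(S)Z},\qquad
Z=\frac S\Theta+\frac{D\Theta}{\Theta^2}.
\end{equation}
This means that $-p_n'/p_n=\av{Z|S}$, and so $I_n\le\av{Z^2}$. The choice
$F=S/\Theta^2$ gives $\av{S^2/\Theta^2}=\av{1/\Theta-2S\,D\Theta/\Theta^3}$, which
cancels the cross term in $\av{Z^2}$. Therefore
\begin{equation}
I_n\le\av{\frac1\Theta+\frac{(D\Theta)^2}{\Theta^4}}
\le\av{\frac1\Theta+\sum_i\frac{t_it_i'^2}{\Theta^3}},
\end{equation}
where we used $(D\Theta)^2=(\sum_it_it_i')^2\le\Theta\sum_it_it_i'^2$.

In the $i$th term keep $r_i=\Theta-t_i$ fixed and apply Eq.~(\ref{eq:psi}) to the
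variable $x_i$, with
\begin{equation}
\psi(t_i)=\int_0^{t_i}\frac{u\,du}{(u+r_i)^3}
=\frac12\Big(\frac1{r_i}-\frac2\Theta+\frac{r_i}{\Theta^2}\Big).
\end{equation}
Since $\sum_ir_i=(n-1)\Theta$, the result is
\begin{equation}
I_n\le\frac12\av{\sum_i\frac1{r_i}-\frac{n-1}{\Theta}}
=\frac12\int_0^\infty\big[nL^{n-1}-(n-1)L^n\big]\,ds.
\end{equation}
The integrand increases with $L$ on $[0,1]$. By Eq.~(\ref{eq:L}),
\begin{equation}
I_n\le\frac12\Big(\frac n{n-2}-1\Big)=\frac1{n-2}.
\end{equation}
Restoring the scale gives Eq.~(\ref{eq:fisher}).

\section{\label{app:C}Comparison of two sources}

We prove Eq.~(\ref{eq:cx}). Let $\beta_b$ be the inverse temperature of the bath
at the energy $E-U$. The density (\ref{eq:two}) obeys
$dp/dU=(\beta_s-\beta_b)p$ and vanishes at both ends. Hence
$\av{\beta_s}=\av{\beta_b}$, and we call this common value $\bar\beta$.

Use $w=\int_0^Up\,dU'\in(0,1)$ as the independent variable, and define
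\begin{equation}
X(w)=\int_0^w(\beta_s-\bar\beta)\,dw',\qquad
Y(w)=\int_0^w(\bar\beta-\beta_b)\,dw'.
\end{equation}
Both functions vanish at $w=0$ and $w=1$. Since $dp/dw=\beta_s-\beta_b$, we have
$X+Y=p$. With $\tau_{s,b}(\beta)=\beta^2/C_{s,b}(1/\beta)$ one gets
\begin{equation}
X''=-\frac{\tau_s(\beta_s)}{X+Y},\qquad Y''=-\frac{\tau_b(\beta_b)}{X+Y}.
\end{equation}
The same equations hold for the second pair, with the same $\bar\beta$.
Condition (\ref{eq:hyp}) means that $\tau_s\le\tilde\tau_s$ and
$\tau_b\ge\tilde\tau_b$.

Let $\Delta$ be the larger of $\max(X-\tilde X)$ and $\max(\tilde Y-Y)$, and
suppose that $\Delta>0$. The functions
\begin{equation}
y_s=\Delta-X+\tilde X,\qquad y_b=\Delta+Y-\tilde Y
\end{equation}
are nonnegative and equal $\Delta$ at the ends. At least one of them vanishes at
an interior point. Moreover, $\tilde p-p=y_s-y_b$, $y_s'=\tilde\beta_s-\beta_s$
and $y_b'=\tilde\beta_b-\beta_b$. Therefore
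\begin{align}
y_s''&\le\frac{\tilde\tau_s(\beta_s)-\tilde\tau_s(\tilde\beta_s)}{p}
+\tilde\tau_s(\tilde\beta_s)\,\frac{y_s-y_b}{p\,\tilde p},\\
y_b''&\le\frac{\tilde\tau_b(\tilde\beta_b)-\tilde\tau_b(\beta_b)}{p}
+\tilde\tau_b(\tilde\beta_b)\,\frac{y_b-y_s}{p\,\tilde p}.
\end{align}
On a compact subinterval of $(0,1)$ the densities are bounded away from zero, and
the $\tilde\tau$ are bounded and Lipschitz on the relevant range of $\beta$. Each
of $y_s$ and $y_b$ thus satisfies $y''\le\Lambda(|y'|+y)$ there, for some
constant $\Lambda$.

By the strong maximum principle \cite{PW}, a nonnegative function with this
property that vanishes at an interior point vanishes identically. One of the two
functions would then be zero on all of $(0,1)$, which contradicts its boundary
value $\Delta>0$. Hence $X\le\tilde X$.

The functions $\beta_s(w)$ and $\tilde\beta_s(w)$ are decreasing and have equal
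integrals over $(0,1)$. We have just shown that the integral of the first over
$(0,w)$ never exceeds that of the second. By the Hardy-Littlewood-P\'olya
majorization theorem \cite{MOA}, this is equivalent to Eq.~(\ref{eq:cx}).

\end{document}
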